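\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\ee}{\mathrm e}
\newcommand{\cT}{\mathcal T}
\newcommand{\hk}{\hat\kappa}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The First Moment Determines the Largest Common Substructure of Exchangeable Random Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first moment method bounds the largest common substructure of two independent random structures from above. We prove that for every exchangeable model, after conditioning on the limit object, this bound is sharp up to a factor $\log n/\log\log n$, and up to a factor $\ee$ under regular variation. The same holds for the largest subset with any hereditary property, and in this generality both factors are optimal. We also prove an unlabeled version for all dissociated models. For uniform random binary trees, which are not dissociated, we show that a single exponent $\beta$ governs the labeled problem, the unlabeled problem and the upper tail. In particular, the largest common unlabeled subtree has size $n^{2\beta+o(1)}$, where $0.8928<2\beta<1$.

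\textbf{Keywords.} largest common substructure, exchangeability, first moment method, random tree, maximum agreement subtree.
\end{abstract}

\section{Introduction}

Given two combinatorial structures on $[n]=\{1,\ldots,n\}$, one can ask for the size $\kappa_n$ of the largest subset on which they coincide. Aldous~\cite{AlOP} proposed to study $\kappa_n$ for two independent random structures of an arbitrary type, such as graphs, orders or trees. There is always an upper bound, namely the size at which the expected number of common substructures falls below one. Lower bounds have been found model by model, by explicit constructions or by second moment computations.

The first moment bound can be wrong by a power of $n$. For uniform leaf-labeled binary trees it is of order $n^{1/2}$~\cite{BMS}, but Budzinski and S\'enizergues~\cite{BS} proved that $\kappa_n<n^{1/2-\epsilon}$ with high probability, for some $\epsilon>0$. In the other direction, recursive constructions give $\EE\kappa_n=\Omega(n^{0.366})$ (Aldous~\cite{Al22}) and $\EE\kappa_n=\Omega(n^{0.4464})$ (Khezeli~\cite{Kh}). In this paper, we show that such a failure has only one possible cause, which is that the limit object of the model is random. Once the limit object is fixed, the first moment gives the right exponent in every model.

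We consider \emph{exchangeable} random structures $X$ on $\NN$. Such a structure is \emph{dissociated} if its restrictions to disjoint sets are independent. Fix a \emph{hereditary} property, and call a finite set \emph{good} if the restriction of $X$ to it has the property. Formal definitions are given in Section~\ref{sec:def}. Let $L_n$ be the size of the largest good subset of $[n]$, and put
\[
p_m:=\PP\big[[m]\text{ is good}\big],\qquad k_n:=\max\Big\{m\le n:\ \tbinom nm p_m\ge 1\Big\}.
\]
If $X$ is a pair of structures and the property is that the two coincide, then $L_n=\kappa_n$.

\begin{theorem}
\label{thm:labeled}
Let $X$ be exchangeable and dissociated, and assume $p_m>0$ for all $m$.
\begin{enumerate}[(i)]
\item One has $\Var L_n\le \EE L_n$ and
\[
(1-o(1))\,\frac{\log\log n}{\log n}\,k_n\ \le\ \EE L_n\ \le\ k_n+1 .
\]
\item If the sequence $p_m^{1/m}$ is regularly varying, then $\EE L_n\ge (\ee^{-1}-o(1))\,k_n$.
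\item There is an example that attains the lower bound in (i) along a subsequence. The constant $\ee^{-1}$ in (ii) cannot be increased.
\end{enumerate}
\end{theorem}

Every exchangeable structure becomes dissociated when conditioned on its invariant $\sigma$-field $\cT$, which we think of as its limit object (Lemma~\ref{lem:dissociated}). So the theorem applies to \emph{all} exchangeable models, if $p_m$ is understood as a conditional probability given $\cT$.

No construction and no variance computation is needed to use the theorem. It reduces the clique number of the random graph of any graphon to the clique densities, and the longest increasing subsequence of a sample from any permuton to the densities of increasing patterns. For a numerical example, take two random two-dimensional partial orders. Requiring that both underlying linear orders agree gives $p_m=(m!)^{-2}$, so $\EE\kappa_n\ge(1-o(1))n^{1/3}$. The lower bound in~\cite{AB} is $0.728\,n^{1/3}$.

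Next, we forget the labels. Let $X'$ be an independent copy of $X$. Let $\hk_n$ be the largest size of sets $A,B\subseteq[n]$ such that $X|_A$ and $X'|_B$ are isomorphic, and put
\[
\hat p_m:=\PP\big[X|_{[m]}\cong X'|_{[m]}\big],\qquad \hat k_n:=\max\Big\{m\le n:\ \tbinom nm^2\hat p_m\ge 1\Big\}.
\]

\begin{theorem}
\label{thm:unlabeled}
There is an absolute constant $c>0$ such that, for every exchangeable and dissociated $X$ and all large $n$, one has $\Var\hk_n\le 2\,\EE\hk_n$ and
\[
\frac{c\,\hat k_n}{\log^2 n}\ \le\ \EE\hk_n\ \le\ \hat k_n+1 .
\]
If $\hat p_m^{1/m}$ is regularly varying, then $\EE\hk_n=\Theta(\hat k_n)$.
\end{theorem}

In particular, lower bounds follow from counting alone.

\begin{corollary}
\label{cor:counting}
Let $X$ be exchangeable and dissociated, and let $C,d\ge 0$. If $X|_{[m]}$ takes at most $C^m m^{dm}$ values for every $m$, then $\EE\kappa_n=\Omega(n^{1/(d+1)}/\log n)$. If it takes at most $C^m m^{dm}$ values up to isomorphism, then $\EE\hk_n=\Omega(n^{2/(d+2)}/\log^2 n)$.
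\end{corollary}

For instance, take two independent samples of $n$ points from any planar distribution that gives no mass to lines. With high probability, they contain subsets of size $\Omega(n^{2/5}/\log^2n)$ with the same order type (Remark~\ref{rem:examples}).

Uniform binary trees are not dissociated. Conditioning on $\cT$ gives the two trees different laws, and then Theorem~\ref{thm:unlabeled} does not apply. Nevertheless, the labeled and unlabeled problems turn out to be equivalent.

\begin{theorem}
\label{thm:trees}
There is a constant $\beta$ with $0.4464<\beta<1/2$ such that the following hold for two independent uniform binary trees $T$ and $T'$, both rooted or both non-rooted.
\begin{enumerate}[(i)]
\item Almost surely and in expectation, $\kappa_n=n^{\beta+o(1)}$ and $\hk_n=n^{2\beta+o(1)}$.
\item Almost surely, $\PP\big[T|_{[m]}=T'|_{[m]}\,\big|\,\cT\big]=m^{-(1/\beta-1+o(1))m}$.
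\item For every $s\in(\beta,1/2)$,
\[
\PP[\kappa_n\ge n^s]=\exp\Big(-n^{\frac{s-\beta}{1-2\beta}+o(1)}\Big).
\]
\end{enumerate}
\end{theorem}

The existence of the exponent for $\kappa_n$ was left open in~\cite{Al22}. We do not determine its value, and the two numerical bounds on $\beta$ come from~\cite{Kh} and~\cite{BS}. Part~(iii) gives the order of the logarithm of the $p$-value when the maximum agreement subtree is used to test independence.

Several special cases and variants have been studied before. Dole\v zal, Hladk\'y and M\'ath\'e~\cite{DHM} proved concentration of the clique number for all graphons, and found its asymptotics for graphons bounded away from $0$ and $1$. McKinley~\cite{Mc} treated families with polynomial clique number by explicit constructions, and showed that the second moment method does not apply directly to them. When the property is determined by independent points, a lower bound of order $k_n/\log n$ can also be derived from the concentration of combinatorial entropies~\cite{BLM00}. For dense random graphs and hypergraphs, $\hk_n$ is known very precisely~\cite{CD,SWZ,Le}. For two labelings of one tree shape, $\EE\kappa_n$ is of order $n^{1/2}$~\cite{MS}. If unlabeled subtrees must be isomorphic as graphs, without suppressing vertices of degree two, the answer is of order $n^{1/2}$ as well~\cite{AABDK}. Our general results are in the spirit of the Kahn--Kalai conjecture, proved in~\cite{PP}. The expectation threshold there is an optimum over all covers, while here the plain first moment suffices.

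The paper is organized as follows. The next two subsections outline the method and explain the exponents for trees. Section~\ref{sec:def} contains the definitions and the lemmas on splitting trees. The general theorems are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:trees} is proved in Section~\ref{sec:trees}.

\subsection{Outline of the Method}

For Theorem~\ref{thm:labeled}, we take a sample of size $N\gg n$ and choose a good subset $S$ of it with probability proportional to $(n/N)^{|S|}$. As $N\to\infty$, the law of large numbers replaces the number of good sets of each size by its mean. So the law of $|S|$ is computed from the first moments. On the other hand, $S$ is stochastically dominated by an unbiased random subset with about $n$ elements. This domination is a standard property of the hard-core model. The mean size of a hard-core sample is also a familiar lower bound for independence numbers; see e.g.~\cite{DJPR}.

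For Theorem~\ref{thm:unlabeled}, we plant a common substructure, as in the proof of the spread lemma of~\cite{ALWZ} given in~\cite{MNSZ}. If the first moment is large, then the planted pair has many other common substructures. These can match unplanted elements of one sample to planted elements of the other. In that case, a large part of the planted structure occurs in each of the two unplanted samples. The two parts are conditionally independent and have the same law, so they have a large intersection.

\subsection{Heuristic Analysis for Trees}

Think of a common subtree with $a$ leaves as a matching of $a$ regions of $T$ with $a$ regions of $T'$. Suppose a matched pair contains fractions $w$ and $w'$ of the leaves. It contributes to $\kappa_n$ if $nww'\gtrsim1$, and to $\hk_n$ if $nw\gtrsim 1$ and $nw'\gtrsim1$. Unequal values of $w$ and $w'$ can be balanced by repeating the construction inside each pair, with the roles of the trees exchanged. This suggests $\hk_n\approx\kappa_{n^2}$.

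For the tail, one can force the trees to agree on their first $a$ leaves, which has probability $\exp(-a^{1+o(1)})$. Then $w\approx w'\approx 1/a$, and one obtains a common subtree of size about $a(n/a^2)^\beta$. This equals $n^s$ when $a=n^{(s-\beta)/(1-2\beta)}$. These heuristics are not used in the proofs.

\section{Random Structures and Random Binary Trees}
\label{sec:def}

\subsection{The Model}

A \textbf{type of structure} assigns a finite set $\mathcal S(A)$ to every finite set $A$, and a map $\varphi^*:\mathcal S(A)\to\mathcal S(B)$ to every injection $\varphi:B\to A$, compatibly with compositions and identities. We assume $|\mathcal S(\emptyset)|=1$. Inclusions define restrictions $s|_B$, and bijections define isomorphisms. A \textbf{hereditary property} is a nonempty class of structures that is closed under all maps $\varphi^*$.

A \textbf{random structure} $X$ is a family of random elements $X|_A\in\mathcal S(A)$, for finite $A\subset\NN$, that are compatible under restriction. It is \textbf{exchangeable} if $\varphi^*X:=\varphi^*(X|_A)$ has the law of $X|_B$ for every injection $\varphi:B\to A$. It is \textbf{dissociated} if $X|_A$ and $X|_B$ are independent whenever $A\cap B=\emptyset$. By induction, the restrictions to any number of disjoint sets are then independent. Let $\cT$ be the $\sigma$-field of events that are invariant under the finite permutations of $\NN$.

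The following lemma is a standard part of exchangeability theory~\cite{Al85}. For $h:\mathcal S([m])\to\mathbb R$, let $\bar h_N$ be the average of $h(\varphi^*X)$ over all injections $\varphi:[m]\to[N]$.

\begin{lemma}
\label{lem:dissociated}
Let $X$ be exchangeable.
\begin{enumerate}[(i)]
\item If $X$ is dissociated, then $\bar h_N\to\EE h(X|_{[m]})$ in $L^2$ as $N\to\infty$.
\item Almost surely, the conditional law of $X$ given $\cT$ is exchangeable and dissociated.
\end{enumerate}
\end{lemma}

\begin{proof}
All but a fraction $O(1/N)$ of the pairs of injections have disjoint images. In the dissociated case, this gives $\Var\bar h_N=O(1/N)$.

In general, fix an injection $\varphi$. For large $N$, $\bar h_N$ is the conditional expectation of $h(\varphi^*X)$ given the events invariant under the permutations of $[N]$. By reverse martingale convergence, $\bar h_N\to\EE[h(\varphi^*X)\mid\cT]$ almost surely, so the limit does not depend on $\varphi$. If $h$ is a product of functions of the restrictions to two disjoint sets, then $\bar h_N$ factorizes up to $O(1/N)$, and hence so does the limit.
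\end{proof}

We also need one estimate for regularly varying sequences.

\begin{lemma}
\label{lem:regular}
Let $g$ be a positive regularly varying sequence with index $\alpha>0$, and let $K=K(t):=\max\{m: g(m)\le t\}$. As $t\to\infty$, uniformly in $1\le m\le K$,
\[
m\log\frac t{g(m)}=\alpha\, m\log\frac Km+o(K).
\]
\end{lemma}

\begin{proof}
One has $K\to\infty$ and $g(K)\sim t$. For $m\ge\eta K$, the claim follows from the uniform convergence theorem~\cite[Theorem~1.5.2]{BGT}. By Potter's bounds~\cite[Theorem~1.5.6]{BGT}, $|\log(g(K)/g(m))|\le(\alpha+1)\log(K/m)+O(1)$ for all $m\le K$. So both main terms are $O(K\eta\log(\ee/\eta))$ for $m\le\eta K$. Now let $\eta\to0$.
\end{proof}

\subsection{Splitting the Trees}

A \textbf{rooted tree} on a finite set $A$ is a tree with degrees 1 and 3 whose leaf set is $A\cup\{\star\}$, up to isomorphisms fixing the leaves. It has $2|A|-1$ edges. Its restriction to $B\subseteq A$ is the subtree spanned by $B\cup\{\star\}$, with the vertices of degree two suppressed. Isomorphisms must fix $\star$, and $\star$ is not counted in sizes. A \textbf{clade} is the set of leaves below a vertex, and a \textbf{region} is the difference of two nested clades. A tree on $[n]$ has at most $4n^2$ regions.

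Attach the leaves $1,2,\ldots$ successively, each to a uniformly chosen edge. This defines an exchangeable structure $T$, and $T|_A$ is uniform for every $A$ (the \emph{consistency property}; see~\cite{Al22}). Deleting $\star$ gives the uniform \textbf{non-rooted} trees. Trees are rooted unless stated otherwise. A prime refers to an independent copy $T'$.

Let $S$ be a set of $a\ge1$ leaves. For an edge $e$ of $T|_S$, let $R_e$ be the set of $j\notin S$ such that $T|_{S\cup\{j\}}$ is obtained by attaching $j$ to $e$. For $i\in S$, let $C_i:=\{i\}\cup R_e$, where $e$ is the edge at $i$. If $S\subseteq[N]$, then $R_e\cap[N]$ is a region of $T|_{[N]}$ and $C_i\cap[N]$ is a clade. The next lemma is well known; see~\cite[Section~7.4]{Pi} and~\cite{BS}.

\begin{lemma}
\label{lem:split}
Fix $S\subseteq[N]$ and condition on $T|_S$.
\begin{enumerate}[(i)]
\item There is a Dirichlet$(1/2,\ldots,1/2)$ vector $(W_e)$ such that, given this vector, the labels $j\notin S$ fall independently into the sets $R_e$ with probabilities $W_e$.
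\item Given also the sets $R_e\cap[N]$, the trees induced on these sets are independent and uniform. The same holds for the trees induced on the sets $C_i\cap[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By exchangeability, we may assume $S=[a]$. A new leaf adds two edges to the piece in which it falls. This is a P\'olya urn, and (i) follows. The trees on $[N]$ with given $T|_S$ and given sets $R_e\cap[N]$ are in bijection with the families of trees on these sets, each having two extra leaves for the ends of $e$. So these trees are independent and uniform, and (ii) follows from consistency.
\end{proof}

One has $\EE W_e=1/(2a-1)$ and $\EE W_e^2\le3(\EE W_e)^2$. Fix a finite set of labels outside $S$, and let $Y$ count those in $C_i$, or those in $C_i\cap C'_j$. If $\mu=\EE Y$, then $\EE Y^2\le\mu+9\mu^2$. So the Paley--Zygmund inequality gives, conditionally on the trees on $S$,
\begin{equation}
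\label{eq:PZ}
\PP[Y\ge\mu/2]\ge\frac1{52}\qquad\text{whenever }\mu\ge\frac14 .
\end{equation}

We also use the split at the centroid from~\cite{Kh}. For a tree on $A$ with $|A|\ge2$, let $v$ be the lowest vertex with more than $|A|/2$ leaves below it. Let $A_1$ and $A_2$ be the clades of its children, and let $A_3$ be the rest of $A$. Each of the three sets has at most $|A|/2$ elements.

\begin{lemma}
\label{lem:centroid}
If the tree on $A$ is uniform, then given $\{A_1,A_2\}$ and $A_3$, the trees induced on the three sets are independent and uniform.
\end{lemma}

\begin{proof}
The conditioning says exactly that $A_1$ and $A_2$ are sibling clades. Such trees are in bijection with triples of trees on $A_1$, $A_2$ and $A_3\cup\{v\}$. Now use consistency.
\end{proof}

\section{Proof of the General Theorems}
\label{sec:general}

Throughout this section, $X$ is exchangeable and dissociated.

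\subsection{Upper Bounds and Concentration}

\begin{lemma}
\label{lem:easy}
One has $\EE L_n\le k_n+1$ and $\Var L_n\le\EE L_n$. Also, $\EE\hk_n\le\hat k_n+1$ and $\Var\hk_n\le2\,\EE\hk_n$.
\end{lemma}

\begin{proof}
There are at least $\binom{L_n}{k_n+1}\ge L_n-k_n$ good subsets of $[n]$ of size $k_n+1$, and their expected number is less than one. This proves the first bound.

Condition on $X$ and draw $n$ independent uniform elements of $[N]$. Let $F$ be the size of the largest good set among them, and let $F_j$ be the same quantity without the $j$th draw. Then $F-F_j\in\{0,1\}$, and it is nonzero for at most $F$ indices. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} gives $\Var(F\mid X)\le\EE[F\mid X]$. As $N\to\infty$, the draws are distinct with probability tending to one. So Lemma~\ref{lem:dissociated} shows that the first two conditional moments of $F$ converge to those of $L_n$.

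The proofs for $\hk_n$ are the same. One draws $n$ elements for each of $X$ and $X'$, and at most $2F$ of the $2n$ differences are nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:labeled}}

For $t>0$, define
\[
\Phi(t):=\log\sum_{m\ge0}\frac{t^mp_m}{m!}.
\]
So $t\Phi'(t)$ is the mean of the distribution with weights proportional to $t^mp_m/m!$.

\begin{lemma}
\label{lem:hardcore}
For all $t>0$ and $n\ge1$,
\[
t\Phi'(t)\le(1+n^{-1/2})\max(1,t/n)\,\EE L_n .
\]
\end{lemma}

\begin{proof}
Let $\lambda=t/N$. Given $X$, choose a good set $S\subseteq[N]$ with probability proportional to $\lambda^{|S|}$. Given $S\setminus\{j\}$, the probability that $j\in S$ is either $0$ or $\lambda/(1+\lambda)$, because the property is hereditary. By averaging, this probability is at most $\lambda/(1+\lambda)$ given $S\cap[j-1]$. Revealing the elements one at a time, we can therefore construct a set $R\supseteq S$ that, given $X$, contains each element independently with probability $\lambda/(1+\lambda)$. In particular, $R$ is independent of $X$. By exchangeability,
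\begin{equation}
\label{eq:domination}
\EE|S|\le\sum_j\PP[|R|=j]\;\EE L_j .
\end{equation}

The sequence $\EE L_j$ is nondecreasing. For $j\ge n$, restricting to a uniform $n$-subset of $[j]$ shows that $\EE L_n\ge(n/j)\,\EE L_j$. Since $|R|$ has mean and variance at most $t$, the right side of~\eqref{eq:domination} is at most
\[
\EE\max(1,|R|/n)\;\EE L_n\le\big(\max(1,t/n)+\sqrt t/n\big)\EE L_n .
\]
This is at most the claimed bound.

Now let $Z_m$ be the number of good $m$-subsets of $[N]$. Then
\[
\EE\big[|S|\;\big|\;X\big]=\frac{\sum_m m\lambda^mZ_m}{\sum_m\lambda^mZ_m}.
\]
One has $\lambda^mZ_m\le t^m/m!$, and $\lambda^mZ_m\to t^mp_m/m!$ in $L^2$ by Lemma~\ref{lem:dissociated}. So the ratio is bounded and converges in probability to $t\Phi'(t)$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
(i) By Lemma~\ref{lem:easy}, only the lower bound remains. Let $r>1$. The term $m=k_n$ gives $\Phi(rn)\ge k_n\log r$. Also $\Phi(1)\le1$. Integrating Lemma~\ref{lem:hardcore} against $dt/t$ over $[1,rn]$, we obtain
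\[
k_n\log r-1\le(1+n^{-1/2})(\log n+r)\,\EE L_n .
\]
Take $r=\log n/\log\log n$.

(ii) The sequence $g(m)=(m!/p_m)^{1/m}$ is regularly varying with some index $\alpha\ge1$. Let $K=K(n)$ be as in Lemma~\ref{lem:regular}. Since $\binom nm\le n^m/m!$, one has $k_n\le K$. By that lemma, the weight $n^mp_m/m!$ of $m=xK$ is
\[
\exp\big(K(\alpha x\log(1/x)+o(1))\big),
\]
uniformly in $0\le x\le1$. The function $x\log(1/x)$ is strictly increasing on $[0,1/\ee]$. So for each $\eta>0$, the total weight of all $m\le(1/\ee-\eta)K$ is negligible compared to the weight of $\lfloor K/\ee\rfloor$. Hence $n\Phi'(n)\ge(1/\ee-o(1))K$, and Lemma~\ref{lem:hardcore} proves the claim.

(iii) Color the elements red independently with probability $\theta$, and call a set good if it is entirely red. Then $p_m^{1/m}=\theta$ and $\EE L_n=\theta n$. By Stirling's formula, $\lim_n k_n/(\theta n)$ tends to $\ee$ as $\theta\to0$. So the constant in (ii) is optimal.

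For (i), we construct a random graph in which the vertices choose parts independently, and the good sets are the cliques. Let $a_0=n_0=1$. For $i\ge1$, put $a_i=a_{i-1}+n_{i-1}$ and $\mu_i=2^{-i-1}/n_{i-1}$. An integer $n_i\ge1/\mu_i$ is chosen below. The $i$th component of the graph is complete multipartite. It has $a_i$ large parts of probability $\mu_i/a_i$ each, and $n_i$ small parts of probability $n_i^{-2}$ each. With the remaining probability, a vertex is isolated.

Take $n=n_i$ vertices. A clique in an earlier component has at most $a_i$ vertices. The small parts of the $i$th component receive one vertex on average, and all later components together receive at most one. So $\EE L_{n}\le a_i+2$.

Let $j=\lfloor(1-1/i)\,a_i\log n/\log\log n\rfloor$. The expected number of cliques that meet all large parts and $j$ small parts of the $i$th component is
\[
\frac{n!}{(n-a_i-j)!}\Big(\frac{\mu_i}{a_i}\Big)^{a_i}\binom nj n^{-2j}\sim\Big(\frac{\mu_i}{a_i}\Big)^{a_i}\frac{n^{a_i}}{j!}=n^{a_i/i+o(1)}
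\]
as $n\to\infty$ with $i$, $a_i$ and $\mu_i$ fixed. Choose $n_i$ so large that this is at least one. Then $k_{n_i}\ge(1-1/i)\,a_i\log n_i/\log\log n_i$. Since $a_i\to\infty$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unlabeled}}

Fix $n$ and write $z_m:=\binom nm^2\hat p_m$. Note that $\hat p_m$ is the sum of the squares of the probabilities of the isomorphism classes of $X|_{[m]}$. So $\hat p_m>0$, and every class has probability at most $\hat p_m^{1/2}$.

\begin{lemma}
\label{lem:planting}
Let $1\le m\le n$, $0<\epsilon\le1$ and $G:=\sum_{j\le m}\epsilon^jz_j$. Then
\[
\log z_m\le m\log16+2\log G+3\sqrt{m\,\EE\hk_n}\;\log(1/\epsilon).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the number of pairs $(A,B)$ of $m$-subsets of $[n]$ with $X|_A\cong X'|_B$. Let $\PP^*$ be the law conditioned on $X|_{[m]}\cong X'|_{[m]}$. By exchangeability, $z_m\,\EE^*[1/Z]=\PP[Z>0]\le1$. So Jensen's inequality gives
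\begin{equation}
\label{eq:planted}
\EE^*\log Z\ge\log z_m .
\end{equation}
Put $\sigma=X|_{[m]}$ and $O=[n]\setminus[m]$. Under $\PP^*$, the structures $\sigma$, $X|_O$ and $X'|_O$ are independent, and the last two have their original laws.

Let $\mathcal U$ be the family of sets $D\subseteq O$ such that $X|_D$ is isomorphic to a restriction of $\sigma$. Define $\mathcal U'$ in the same way from $X'$ and $\sigma$. Let $\mathcal V$ be the family of pairs $(D,D')$ of subsets of $O$ of size at most $m$ with $X|_D\cong X'|_{D'}$. We claim that
\begin{equation}
\label{eq:encoding}
Z\le4^m\,|\mathcal U|\,|\mathcal U'|\,|\mathcal V| .
\end{equation}
Indeed, fix an isomorphism for each pair $(A,B)$ counted by $Z$. The elements of $A\cap O$ that are matched into $[m]$ form a member of $\mathcal U$, since $X'|_{[m]}\cong\sigma$. The elements of $B\cap O$ that are matched into $[m]$ form a member of $\mathcal U'$. The remaining elements of $A\cap O$ and $B\cap O$ form a member of $\mathcal V$. These three members, together with $A\cap[m]$ and $B\cap[m]$, determine $(A,B)$.

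Let $U$, $U'$ and $V$ be the largest values of $|D|$ in the three families. Then
\[
\EE^*V\le\min(m,\EE\hk_n)\le\sqrt{m\,\EE\hk_n}.
\]
Choose, as a function of $(\sigma,X|_O)$, a set $I\subseteq[m]$ of size $U$ such that $\sigma|_I$ occurs in $X|_O$. Obtain $I'$ by applying the same function to $(\sigma,X'|_O)$. Given $\sigma$, these sets are independent and have the same law. The structure $\sigma|_{I\cap I'}$ occurs in both $X|_O$ and $X'|_O$. So, by the Cauchy--Schwarz inequality,
\[
\EE\hk_n\ge\EE^*|I\cap I'|=\EE^*\sum_{i\le m}\PP^*[i\in I\mid\sigma]^2\ge\frac{(\EE^*U)^2}m .
\]
Thus $\EE^*U$ and $\EE^*U'$ are also at most $\sqrt{m\,\EE\hk_n}$.

Now, $|\mathcal U|\le\epsilon^{-U}\sum_{D\in\mathcal U}\epsilon^{|D|}$. The structure $\sigma$ has $\binom mj$ restrictions of size $j$, so
\[
\EE^*\sum_{D\in\mathcal U}\epsilon^{|D|}\le\sum_{j\le m}\epsilon^j\binom mj\binom nj\hat p_j^{1/2}=\sum_{j\le m}\binom mj\epsilon^jz_j^{1/2}\le2^m\sqrt G .
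\]
By Jensen's inequality,
\[
\EE^*\log|\mathcal U|\le\log(1/\epsilon)\,\EE^*U+m\log2+\tfrac12\log G .
\]
The same holds for $\mathcal U'$. In the same way, $\EE^*\log|\mathcal V|\le\log(1/\epsilon)\,\EE^*V+\log G$. Insert these three bounds into~\eqref{eq:encoding} and use~\eqref{eq:planted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlabeled}]
By Lemma~\ref{lem:easy}, only the lower bounds remain. Put $h=\hat k_n$, which tends to infinity. Partition $[h]$ into $64$ blocks whose sizes $m_1,\ldots,m_{64}$ differ by at most one, and let $M=h!/\prod_i m_i!$. An isomorphism from $X|_{[h]}$ to $X'|_{[h]}$ maps this partition to one of $M$ ordered partitions. So dissociation gives $\hat p_h\le M\prod_i\hat p_{m_i}$. Also $\binom nhM\le\prod_i\binom n{m_i}$. Therefore, for large $h$,
\[
\prod_iz_{m_i}\ge Mz_h\ge M\ge\frac{64^h}{(h+1)^{64}}\ge48^h .
\]
Hence $z_m\ge48^m$ for some $m\ge h/128$. Apply Lemma~\ref{lem:planting} with this $m$ and $\epsilon=1/(4n^2)$, so that $G\le\ee^{1/4}$. It gives $m/2\le6\sqrt{m\,\EE\hk_n}\,\log(2n)$, which is the first lower bound.

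In the regularly varying case, $g(m)=(m!^2/\hat p_m)^{1/m}$ has some index $\alpha\ge2$. Let $K=K(n^2)$ be as in Lemma~\ref{lem:regular}. One has $z_j\le(n^2/g(j))^j$ and $g(j)\ge(j/\ee)^2$, so $\hat k_n\le K\le\ee n$. Let $m=\lfloor K/100\rfloor\le n/2$. Then $z_m\ge(n^2/(4g(m)))^m$, and Lemma~\ref{lem:regular} gives, for large $n$,
\[
\log z_m\ge m(2\log100-\log4-o(1))\ge m(\log16+2).
\]
For fixed $\epsilon$, the same lemma gives
\[
\log G\le K\max_{0<x\le1}\big(x\log\epsilon+\alpha x\log(1/x)\big)+o(K)=\big(\alpha\epsilon^{1/\alpha}/\ee+o(1)\big)K .
\]
Choose $\epsilon=\epsilon(\alpha)$ so small that $2\log G\le m$ for large $n$. Lemma~\ref{lem:planting} now implies $\EE\hk_n\ge m/(9\log^2(1/\epsilon))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counting}]
Two independent copies of a random variable with $M$ possible values agree with probability at least $1/M$. Since $\binom nm\ge(n/m)^m$, the two assumptions give $k_n=\Omega(n^{1/(d+1)})$ and $\hat k_n=\Omega(n^{2/(d+2)})$ respectively. Apply Theorem~\ref{thm:labeled} to the pair $(X,X')$, and Theorem~\ref{thm:unlabeled} to $X$.
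\end{proof}

\begin{remark}
\label{rem:examples}
The order type of a planar point set records the orientations of its triples. By Warren's theorem~\cite{Wa}, $m$ labeled points in general position have at most $C^mm^{4m}$ order types. Each has at most $m$ automorphisms, since an automorphism is determined by the image of one vertex of the convex hull. So Corollary~\ref{cor:counting} applies with $d=4$ in the labeled case and $d=3$ in the unlabeled case.
\end{remark}

\begin{remark}
Theorem~\ref{thm:unlabeled} needs $X$ and $X'$ to have the same law. If $X$ is a pair of equal uniform linear orders and $X'$ is a pair of independent ones, then $\hat p_m=1/m!$ and $\hat k_n$ is of order $n^{2/3}$. But $\hk_n$ is the length of the longest increasing subsequence of a uniform permutation, which is of order $n^{1/2}$.
\end{remark}

\section{Proof of the Theorem on Trees}
\label{sec:trees}

Let $\hk(x,y)$ be the size of the largest common unlabeled subtree of $T|_{[x]}$ and $T'|_{[y]}$, and let $u(x,y):=\EE\hk(x,y)$. The function $u$ is symmetric, nondecreasing and at least one. We say that an event is \textbf{negligible} if its probability is $O(n^{-q})$ for every $q$.

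\subsection{The Exponent}

\begin{lemma}
\label{lem:exponent}
There are $\beta\in[0,1/2]$ and $C<\infty$ such that
\[
u(n,n)=n^{2\beta+o(1)},\qquad u(x,y)\le C(xy)^\beta,\qquad\EE\kappa_n\ge n^{\beta-o(1)} .
\]
\end{lemma}

\begin{proof}
Split $T$ along $[a]$ and $T'$ along $[b]$. Take an isomorphism $\varphi:A\to B$ that attains $\hk(a,b)$. For each $i\in A$, choose a largest common unlabeled subtree of the clades $C_i\cap[5ax]$ and $C'_{\varphi(i)}\cap[5by]$. Their union is again a common unlabeled subtree. The mean of $|C_i\cap[5ax]|-1$ is at least $2x$. So by~\eqref{eq:PZ}, the two clades have at least $x$ and $y$ leaves respectively with probability at least $52^{-2}$. Lemma~\ref{lem:split} now gives
\[
u(5ax,5by)\ge52^{-2}\,u(a,b)\,u(x,y).
\]
Dividing each leaf set into five equal parts shows that the left side is at most $25\,u(ax,by)$. So, with $C=25\cdot52^2$,
\begin{equation}
\label{eq:super}
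u(a,b)\,u(x,y)\le C\,u(ax,by).
\end{equation}

Thus $f(n)=u(n,n)/C$ is supermultiplicative and nondecreasing, and $1/C\le f(n)\le n$. By Fekete's lemma, $\log f(n)/\log n$ converges to its supremum over $n\ge2$, which we call $2\beta$. By symmetry and~\eqref{eq:super},
\[
u(x,y)^2=u(x,y)\,u(y,x)\le C\,u(xy,xy)\le C^2(xy)^{2\beta}.
\]

Finally, let $b=a$. For each $i\in A$, choose a label of $C_i\cap C'_{\varphi(i)}$ in $(a,a+a^2]$ if there is one. The two trees agree on the chosen labels. The mean number of candidates for each $i$ is $a^2/(2a-1)^2\ge1/4$. So~\eqref{eq:PZ} gives $\EE\kappa_{a+a^2}\ge u(a,a)/52$.
\end{proof}

\subsection{Upper Bounds}

The next lemma upgrades Markov's inequality by using the independence of disjoint subtrees. A bootstrap of a similar kind appears in~\cite{AABDK}.

\begin{lemma}
\label{lem:tail}
For every $\epsilon>0$, the event $\hk(x,y)>n^\epsilon u(x,y)$ is negligible, uniformly in $x,y\le n$.
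\end{lemma}

\begin{proof}
Let $\delta=\epsilon/8$, $g=\lceil\delta\log_2n\rceil$ and $D=\lceil1/\delta\rceil$, and fix an integer $J$. Split $[x]$ as in Lemma~\ref{lem:centroid}. Repeat this with the tree induced on each nonempty part, leaving singletons unchanged. Call the parts after $ig$ rounds the \emph{blocks of level $i$}. Given the splits so far, the trees induced on these blocks are independent and uniform. A block has at most $3^g$ children at the next level, and the blocks of level $D$ are singletons. Do the same for $T'|_{[y]}$.

Put $\tau=9^gn^\delta u(x,y)$. Call a pair of blocks, one from each tree, \emph{bad} if their trees have a common unlabeled subtree of size more than $\tau$. Let $A$ and $B$ be blocks of levels $i,j<D$, and condition on the splits up to levels $i+1$ and $j+1$. Each of the at most $9^g$ pairs of children is bad with probability at most $u(x,y)/\tau$. Pairs that share no block are independent. So the probability that $A$ and $B$ have $J$ bad pairs of children with no shared block is at most $n^{-\delta J}$. With probability at least $1-D^2n^{2-\delta J}$, this happens for no $A$ and $B$.

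On this event, take a maximal family of bad pairs of children of $A$ and $B$ with no shared block. It uses fewer than $2J$ children, and every bad pair of children contains one of them. Let $M_{i,j}$ be the largest size of a common unlabeled subtree of two blocks of levels $i$ and $j$. Sorting the matched pairs of leaves by the children that contain them, we get
\[
M_{i,j}\le9^g\tau+2J\max(M_{i+1,j},M_{i,j+1}).
\]
Also $M_{i,j}\le1$ if $i=D$ or $j=D$. Hence, for large $n$,
\[
\hk(x,y)=M_{0,0}\le(2J+1)^{2D}\,81^gn^\delta u(x,y)\le n^{8\delta}u(x,y).
\]
Since $J$ is arbitrary, the lemma is proved.
\end{proof}

To pass to labeled trees, we cut a common subtree into small pieces, similarly to the blobs of~\cite{MS}. In the rest of this section, $R_e$ and $R'_e$ are intersected with $[n]$.

\begin{lemma}
\label{lem:cut}
Assume $T$ and $T'$ agree on $A\subseteq[n]$, and let $4\le H\le|A|$ be an integer. Then there is $S\subseteq A$ of size $\lfloor|A|/H\rfloor$ such that at least $|A|/(8H)$ edges $e$ of $T|_S=T'|_S$ satisfy $|R_e\cap R'_e\cap A|\ge H/4$.
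\end{lemma}

\begin{proof}
Order $A$ according to a planar drawing of $T|_A$, and let $S$ consist of every $H$th element. The sets $R_e\cap A=R'_e\cap A$ partition $A\setminus S$, which has at least $3|A|/4$ elements. Each of them is a union of at most two intervals that avoid $S$, so it has at most $2H$ elements. There are fewer than $2|A|/H$ edges, so the sets with fewer than $H/4$ elements cover at most $|A|/2$ elements. The other sets cover at least $|A|/4$ elements, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:labeledtail}
For every $\epsilon>0$, the event $\kappa_n>n^{\beta+4\epsilon}$ is negligible.
\end{lemma}

\begin{proof}
Let $H=\lceil n^\epsilon\rceil$. For integers $0\le i\le\log_2n$, put
\[
x_i=\min(n,\lceil Hn/2^i\rceil),\qquad y_i=\min(n,H2^{i+1}),
\]
so that $x_iy_i\le4H^2n$. Outside a negligible event, the following hold for all $i$ and all regions $R$ of $T|_{[n]}$ and $R'$ of $T'|_{[n]}$.
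\begin{enumerate}[(a)]
\item If $|R\cap R'|\ge H/4$, then $|R||R'|>n$.
\item If $|R|\ge2^i$, then $R$ meets $[x_i]$. If $|R'|\ge n/2^{i+1}$, then $R'$ meets $[y_i]$.
\item $\hk(x_i,y_i)\le Cn^\epsilon(4H^2n)^\beta$.
\end{enumerate}
Indeed, given the two shapes, the labelings are uniform and independent. If $|R||R'|\le n$, then $\PP[|R\cap R'|\ge h]\le1/h!$. Each statement in (b) fails for a given region with probability at most $\ee^{-H}$. There are polynomially many regions, so (a) and (b) follow. Statement (c) follows from Lemmas~\ref{lem:exponent} and~\ref{lem:tail}.

Assume (a)--(c) and $\kappa_n\ge H\ge4$. Apply Lemma~\ref{lem:cut} to a largest common subtree. By (a) and the pigeonhole principle, there are an index $i$ and a set $E$ of at least $\kappa_n/(8H(1+\log_2n))$ edges with $|R_e|\ge2^i$ and $|R'_e|\ge n/2^{i+1}$. By (b), we can choose $v_e\in R_e\cap[x_i]$ and $v'_e\in R'_e\cap[y_i]$ for each $e\in E$.

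In both trees, these leaves are attached to the same edges of $T|_S=T'|_S$, with one leaf on each edge of $E$. So $v_e\mapsto v'_e$ is an isomorphism between the trees that they induce. Hence $|E|\le\hk(x_i,y_i)$. Since $\beta\le1/2$, (c) gives $\kappa_n=O(n^{\beta+3\epsilon}\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}

We first compare with non-rooted trees, which are indicated by a superscript $0$. Deleting the roots shows $\kappa_n^0\ge\kappa_n$ and $\hk_n^0\ge\hk_n$. Conversely, a uniform non-rooted tree becomes a uniform rooted tree when a fixed leaf is declared to be the root. A union bound over one matched pair of leaves gives, for $z\ge1$,
\begin{equation}
\label{eq:roots}
\PP[\kappa_n^0\ge z+1]\le n\,\PP[\kappa_{n-1}\ge z],\qquad
\PP[\hk_n^0\ge z+1]\le n^2\,\PP[\hk_{n-1}\ge z].
\end{equation}

\begin{proof}[Proof of (i)]
The upper bounds, almost surely and in expectation, follow from Lemmas~\ref{lem:exponent}, \ref{lem:tail} and~\ref{lem:labeledtail}, together with~\eqref{eq:roots} and the Borel--Cantelli lemma. The lower bounds in expectation are in Lemma~\ref{lem:exponent}.

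For the almost sure lower bounds, let $(Y_n,\zeta)$ be $(\kappa_n,\beta)$ or $(\hk_n,2\beta)$, and let $0<\epsilon<1/40$. For large $b$, one has $\EE Y_b\ge b^{\zeta-\epsilon}$, $Y_b\le b$ and $\PP[Y_b>b^{\zeta+\epsilon}]\le b^{-2}$. Hence
\[
\PP[Y_b\ge b^{\zeta-\epsilon}/2]\ge b^{-3\epsilon}.
\]
Let $a=\lceil n^{4\epsilon}\rceil$ and $b=\lfloor na^{-9}\rfloor$, and split both trees along $[a]$. Each $W_e$ has the Beta$(1/2,a-1)$ law, so $\PP[W_e\le a^{-4}]=O(a^{-3/2})$. By a union bound and Chernoff's bound, all of the sets $C_i\cap C'_i\cap[n]$, $i\le a$, have at least $b$ elements with probability $1-O(a^{-1/2})$. On this event, Lemma~\ref{lem:split} shows that $Y_n$ dominates the maximum of $a$ independent copies of $Y_b$. Therefore
\[
\PP[Y_n<b^{\zeta-\epsilon}/2]\le O(a^{-1/2})+\exp(-ab^{-3\epsilon})=O(n^{-2\epsilon}).
\]
Apply the Borel--Cantelli lemma along powers of two, use that $Y_n$ is nondecreasing, and let $\epsilon\to0$.

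Finally, $\beta>0.4464$ by~\cite[Theorem~1.1]{Kh}, which gives $\EE\kappa_n^0=\Omega(n^{\beta'})$ for some $\beta'>0.4464$. Also $\beta<1/2$ by~\cite[Theorem~1]{BS}, which gives $\PP[\kappa_n^0<n^{1/2-\epsilon}]\to1$ for some $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Condition on the invariant $\sigma$-field $\cT$ of the pair $(T,T')$, and define $p_m$ and $k_n$ for the conditional law. Since $\kappa_n\to\infty$, all $p_m$ are positive. By Lemma~\ref{lem:dissociated}, Theorem~\ref{thm:labeled} applies. Together with (i), it gives $k_n=n^{\beta+o(1)}$.

Fix a small $\epsilon>0$ and let $m$ be large. For $n=\lfloor m^{1/\beta-\epsilon}\rfloor$ one has $k_n<m\le n$, so $p_m\le(m/n)^m$. For $n=\lceil m^{1/\beta+\epsilon}\rceil$ and $k=k_n$ one has $k/m\to\infty$. By dissociation,
\[
p_m^{\lfloor k/m\rfloor}\ge p_k\ge\Big(\frac k{\ee n}\Big)^k .
\]
So $p_m\ge(m/(\ee n))^{(1+o(1))m}$. Now let $\epsilon\to0$.
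\end{proof}

\begin{proof}[Proof of (iii)]
Put $\theta=(s-\beta)/(1-2\beta)\in(0,1/2)$, so that $s=\theta+\beta(1-2\theta)$. By~\eqref{eq:roots} and continuity in $s$, it is enough to treat rooted trees. Fix a small $\eta>0$.

For the lower bound, let $a=\lceil n^{\theta+\eta}\rceil$ and condition on $T|_{[a]}=T'|_{[a]}$. This event has probability $1/(2a-3)!!\ge(2a)^{-a}$. Common subtrees on the sets $C_i\cap C'_i\cap[n]$, $i\le a$, can be joined into one common subtree. By~\eqref{eq:PZ}, each of these sets has at least $b=\lfloor n/(10a^2)\rfloor$ elements with probability at least $1/52$. So the conditional mean of $\kappa_n$ is at least
\[
a\,\EE\kappa_b/52=n^{s+(1-2\beta)\eta+o(1)}\ge2n^s .
\]
Since $\kappa_n\le n$, we obtain $\PP[\kappa_n\ge n^s]\ge(2a)^{-a}/n$.

For the upper bound, fix $2<\lambda<1/\beta$ and put
\[
\nu=n^{\theta-\eta},\qquad H=\lfloor n^s/\nu\rfloor,\qquad y=\lceil n^{1-2\theta+\lambda\eta}\rceil .
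\]
Then $n/\nu^2=o(y)$, and $H/4\ge y^{\beta+\epsilon}$ for some $\epsilon>0$ and all large $n$.

Assume $\kappa_n\ge n^s$, and apply Lemma~\ref{lem:cut} to a common subtree of size $\lceil n^s\rceil$. It gives a set $S$, of a deterministic size $a\le2\nu$, and at least $\nu/8$ edges. At most $\nu/16$ edges have $|R_e|+|R'_e|>32n/\nu$. So there is a set $E$ of at least $\nu/32$ edges that all satisfy the first, or all satisfy the second, of the following conditions.
\begin{enumerate}[(a)]
\item $|R_e|,|R'_e|\le32n/\nu$ and $|R_e\cap R'_e|\ge y$.
\item $|R_e\cap R'_e|<y$, and the trees agree on at least $H/4$ labels of $R_e\cap R'_e$.
\end{enumerate}

Fix $S$, condition on the tree $T|_S=T'|_S$, and fix $E$. Given the sizes of their parts, $(R_e)$ and $(R'_e)$ are independent uniform partitions of $[n]\setminus S$. Count the ways of choosing a $y$-subset of $R_e\cap R'_e$ for every $e\in E$, and use $N(N-1)\cdots(N-r+1)\ge(N/\ee)^r$ for $r\le N$. This shows that (a) holds for all $e\in E$ with probability at most
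\[
\Big(\frac{\ee^2(32n/\nu)^2}{y(n-a)}\Big)^{y|E|}\le n^{-200|E|}
\]
for large $n$. Given the two partitions, the events in (b) are independent by Lemma~\ref{lem:split}. Each has probability at most $\PP[\kappa_y\ge H/4]$, which is at most $n^{-200}$ by Lemma~\ref{lem:labeledtail}.

There are at most $n^a$ choices of $S$ and $4^a$ choices of $E$. Therefore, for large $n$,
\[
\PP[\kappa_n\ge n^s]\le2(4n)^{2\nu}\,n^{-200\nu/32}\le\ee^{-\nu}.
\]
Letting $\eta\to0$ in the two bounds completes the proof.
\end{proof}

\end{document}
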